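# A short proof of the convergence rates for sufficient reductions in abundant regressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Cook, Forzani and Rothman (2012), which bounds the error of an estimated sufficient reduction as the sample size and the number of predictors grow. The proof rests on one matrix identity and uses only second moments of the errors. It also yields their oracle rates for normal errors, and it makes explicit how the estimated coordinates must be oriented.

## 1. Introduction

A regression with many predictors can often be studied through a few linear combinations of them. A reduction $R(X)\in\mathbb R^d$ of a predictor vector $X\in\mathbb R^p$ is sufficient for a response $Y$ if $Y$ and $X$ are independent given $R(X)$. Sliced inverse regression [Li (1991)] and principal fitted components [Cook (2007), Cook and Forzani (2008)] estimate such reductions from the regression of $X$ on $Y$. Their early theory held $p$ fixed as the sample size $n$ grew.

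Cook, Forzani and Rothman (2012), hereafter CFR, allowed $p$ to exceed $n$. They showed that consistency is still possible in *abundant* regressions, where the signal keeps growing as predictors are added. Their main theorem, Proposition 5.1, bounds the error of a weighted least squares reduction at a new observation. Its hypotheses include a fourth-moment condition on the errors and a moment condition on the estimated weights. Two companion results give oracle rates under normality. One is proved separately using the inverse Wishart moments of von Rosen (1988), and the proof of the other is omitted. The proofs are in a supplement that we have not seen, so our comparisons rest on the account given in the article.

Several ideas used here have close precedents. Johnson (2008, Lemmas 2.2 and 2.3) wrote the standardized regression coefficients as a low-rank signal plus uncorrelated noise. Taking $p$ fixed and the errors isotropic and normal, he then used perturbation theory and random matrix bounds to obtain root-$n$ consistency. Fan, Ke and Liao (2021) studied principal components of fitted values in factor models. Bai and Ng (2020) shortened the theory of large factor models by drawing exact identities from the eigenvalue equation and by moving among equivalent rotation matrices. The matrices $LA$ and $H$ in our proof are analogues of their rotations. The principle that distinct eigenvalues reduce the rotation to a choice of signs appears in Bai and Ng (2013).

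In this article we derive the CFR theorem from a single observation: the linear map that defines the estimated reduction sends the standardized coefficient matrix to a matrix with orthonormal rows. It therefore sends the signal to a nearly orthogonal matrix. This simplifies matters in three ways. First, we do not expand eigenvectors or inverses, and we need no subspace perturbation theorem. Second, the probabilistic part of the proof is just Markov's inequality applied to mean squares, so both moment conditions mentioned above can be dropped. Third, the two oracle rates follow from the same argument and the variance of an inverse chi-squared variable. No lemma of CFR is used.

Sections 2–4 give the model, the estimators and the standing conditions. The main theorem is stated in Section 5 and the results for normal errors in Section 6. Propositions 5.1, 6.1 and 6.2 carry the numbers they have in CFR. Section 7 is a brief discussion, and the Appendix contains all proofs.

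We write $\|\cdot\|$ for the spectral or Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\varphi_j(M)$ for the $j$th largest eigenvalue of a symmetric matrix $M$. The orthogonal projection onto $\operatorname{span}(B)$ is $P_B$, and $Q_B=I-P_B$. The symbol $\sim$ denotes equality in distribution. Dependence on $n$ and $p$ is suppressed.

## 2. Model

Conditionally on the responses, the training data follow

$$
X_i=\mu+\Gamma\xi_i+\varepsilon_i,\qquad i=1,\dots,n. \tag{2.1}
$$

Here $\Gamma\in\mathbb R^{p\times d}$ has rank $d$, and the unknown coordinates $\xi_i=\xi(Y_i)$ sum to zero. The errors are independent copies of a vector $\varepsilon$ with mean $0$ and variance $\Delta>0$. The target is

$$
R(X)=(\Gamma^T\Delta^{-1}\Gamma)^{-1}\Gamma^T\Delta^{-1}(X-\mu).
$$

It is evaluated at a new observation $X_N=\mu+\Gamma\xi_N+\varepsilon_N$, where $\varepsilon_N\sim\varepsilon$ is independent of the training data. Let $\Xi$ and $\mathbb Z$ be the matrices with rows $\xi_i^T$ and $(X_i-\bar X)^T$.

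## 3. Estimation

The user chooses basis vectors $f_i=f(Y_i)\in\mathbb R^r$, $r\ge d$, that sum to zero. Let $\mathbb F$ have rows $f_i^T$, and suppose that $\Phi_n=\mathbb F^T\mathbb F/n>0$. Let $\widehat W\ge0$ be a symmetric weight matrix computed from the training data, and put

$$
\widehat B=\mathbb Z^T\mathbb F(\mathbb F^T\mathbb F)^{-1},\qquad
\widehat K=\Phi_n^{1/2}\widehat B^T\widehat W\widehat B\Phi_n^{1/2}.
$$

Let the columns of $\widehat V\in\mathbb R^{r\times d}$ be orthonormal eigenvectors of $\widehat K$ for its $d$ largest eigenvalues, in decreasing order. The CFR estimator is

$$
\widehat R(X)=(\widehat\Gamma^T\widehat W\widehat\Gamma)^{-1}\widehat\Gamma^T\widehat W(X-\bar X),
\qquad \widehat\Gamma=\widehat B\Phi_n^{1/2}\widehat V. \tag{3.1}
$$

## 4. Standing context

The conditions of this section hold throughout, and all belong to the universal context of CFR. The dimensions $d$ and $r$ are fixed and $n\to\infty$, while $p$ may be fixed or diverge.

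### 4.1. Scaling

Let $W\ge0$ be the nonstochastic population weight matrix. We assume that $\Xi^T\mathbb F$ has rank $d$. Model (2.1) is parameterized so that $n^{-1}\Xi^TP_{\mathbb F}\Xi=I_d$ and $\Gamma^TW\Gamma$ is diagonal, with its diagonal in nonincreasing order. The first constraint says exactly that

$$
V=n^{-1}\Phi_n^{-1/2}\mathbb F^T\Xi\in\mathbb R^{r\times d}
\quad\text{satisfies}\quad V^TV=I_d .
$$

The signs of the columns of $\widehat V$ are arbitrary. To compare $\widehat R$ with $R$, we choose them so that $\widehat V^TV$ has a nonnegative diagonal.

### 4.2. Signal and noise

The signal rate $h=h(p)=O(p)$ is positive and nondecreasing, and

$$
G_h=\Gamma^TW\Gamma/h\longrightarrow G>0 .
$$

Define

$$
\rho=W^{1/2}\Delta W^{1/2},\qquad
\bar\rho=\frac{\operatorname{tr}(\rho)}{p},\qquad
\kappa^2=\frac{p}{hn},\qquad
\tau^2=\frac{\|\rho\|}{h}.
$$

We assume that $\kappa=O(1)$ and $\bar\rho=O(1)$. The latter is condition (W.1) of CFR.

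Finally, we assume that $\xi_N=O_p(1)$. This is all that we need from their stability requirement, which bounds $\operatorname{var}\{R(X)\}$ and hence the variance of the centered coordinates, since $\operatorname{var}\{\xi(Y)\}\le\operatorname{var}\{R(X)\}$.

## 5. Weight matrices that converge in spectral norm

Write $\widehat W=W^{1/2}(I_p+S)W^{1/2}$ with $S$ symmetric. Thus $S=W^{-1/2}(\widehat W-W)W^{-1/2}$ when $W>0$, and we take $S=0$ when $\widehat W=W$. We need one condition on the weights:

**(S.1)** $\|S\|=O_p(\omega)$ for some $\omega=\omega(n,p)\to0$.

### 5.1. The main theorem

Let $K=VG_hV^T$, which is the matrix (5.1) of CFR. The population cost of using $W$ in place of $\Delta^{-1}$ is

$$
\nu=(\Gamma^TW\Gamma)^{-1}\Gamma^TW\varepsilon_N-(\Gamma^T\Delta^{-1}\Gamma)^{-1}\Gamma^T\Delta^{-1}\varepsilon_N .
$$

**Proposition 5.1.** *Assume* (S.1). *Then:*

(i) *If $S=0$, then $h^{-1}\mathrm E(\widehat K)=K+\kappa^2\bar\rho I_r$.*

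(ii) $h^{-1}\widehat K-K=O_p(\kappa)+O_p(\omega)$.

(iii) *If also $\|\rho\|=O(h)$, there is a random orthogonal matrix $\mathcal O\in\mathbb R^{d\times d}$, not depending on $X_N$, such that*

$$
\mathcal O^T\widehat R(X_N)-R(X_N)=\nu+O_p(\kappa)+O_p(\omega). \tag{5.1}
$$

*When the diagonal elements of $G$ are distinct, and in particular when $d=1$,*

$$
\widehat R(X_N)-R(X_N)=\nu+O_p(\kappa)+O_p(\omega). \tag{5.2}
$$

CFR also assume (W.2), $\operatorname{var}(\varepsilon^TW\varepsilon)=O(p^2)$, and (S.2), $\|\mathrm E(S^2)\|=O(\omega^2)$. Neither is needed here. Their bound in (iii) has a further term $O_p(\psi)$, where $\psi=\|\rho\|_F/(h\sqrt n)$. That term is redundant, because $\|\rho\|_F^2\le\|\rho\|\operatorname{tr}(\rho)$ gives $\psi^2\le\tau^2\bar\rho\kappa^2$.

The statement corrects the printed version in two places. The left side of (ii) is printed as $h^{-1}(\widehat K-K)$, a misprint since $K$ already contains the factor $h^{-1}$. Part (iii) is printed in the form (5.2) with no mention of signs or ties. The matrix $\mathcal O$ does not change the information in $\widehat R$, and Section 5.3 shows that it cannot in general be omitted when $G$ has ties.

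### 5.2. A weaker condition on the weights

The proof uses $S$ only through its action on the $r$ columns of the standardized coefficient matrix

$$
C=h^{-1/2}W^{1/2}\widehat B\Phi_n^{1/2}\in\mathbb R^{p\times r}.
$$

It therefore gives a little more with no extra work. Consider the condition

**(S\*)** $\|SC\|=O_p(\omega_1)$ and $\|C^TSC\|=O_p(\omega_2)$, where $\omega_1=O(1)$ and $\omega_2\to0$.

**Proposition 5.1\*.** *Proposition 5.1 holds under* (S\*) *in place of* (S.1), *with $\omega$ replaced by $\omega_2$ in* (ii), *by $\tau\omega_1$ in* (5.1), *and by $\tau\omega_1+\omega_2$ in* (5.2).

### 5.3. Tied eigenvalues

Take $d=r=2$, normal errors, $\widehat W=W=\Delta=I_p$, $\xi_i=f_i$, $\Phi_n=I_2$, $\Gamma^T\Gamma=pI_2$ and $h=p\to\infty$. Then $V=G=I_2$, $S=0$, $\nu=0$ and $\psi\le\kappa=n^{-1/2}$.

By (A.1) below, $C$ is a matrix with orthonormal columns plus isotropic normal noise. Hence $J^T\widehat KJ\sim\widehat K$ for every orthogonal $J$, and each eigenvector of $\widehat K$ spans a uniformly distributed line.

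Let $\xi_N=(1,0)^T$. Then $R(X_N)\to(1,0)^T$ in probability, while (5.1) and (A.6) give $\widehat R(X_N)=\widehat V^T\xi_N+o_p(1)$. The absolute value of either coordinate of $\widehat R(X_N)$ thus converges in distribution to $|\cos\theta|$, with $\theta$ uniform on $(0,2\pi)$. So (5.2) fails for every choice of signs and order of the eigenvectors.

## 6. Normal errors and a correct basis

In this section $\varepsilon\sim N(0,\Delta)$, $\xi_i=\beta f_i$ for some $\beta\in\mathbb R^{d\times r}$, and $W=\Delta^{-1}$. Let $m=n-r-1$ and $\widehat\Delta=\mathbb Z^TQ_{\mathbb F}\mathbb Z/m$. We say that $\widehat R$ has the *oracle rate* if Proposition 5.1(iii) holds with the right sides of (5.1) and (5.2) replaced by $O_p(\kappa)$.

**Proposition 6.1.** *If $\Delta$ is diagonal, $n>r+5$ and $\widehat W=\operatorname{diag}^{-1}(\widehat\Delta)$, then $\widehat R$ has the oracle rate.*

**Proposition 6.2.** *If $n>p+r+4$, $p/n$ has a limit in $[0,1)$ and $\widehat W=\widehat\Delta^{-1}$, then:*

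(i) $h^{-1}\mathrm E(\widehat K)=m(m-p-1)^{-1}(K+\kappa^2I_r)$.

(ii) $h^{-1}\{\widehat K-\mathrm E(\widehat K)\}=O_p(n^{-1/2})$.

(iii) *$\widehat R$ has the oracle rate.*

CFR print $n-p-1$ in (i), where the exact value is $m-p-1$.

Condition (S.1) can fail in both settings, but (S\*) holds after $\widehat W$ is multiplied by a constant. In Proposition 6.2 it holds with $\omega_1=\sqrt{p/n}$, which need not vanish. The oracle rate arises because this error is multiplied by $\tau=h^{-1/2}$, and the product is exactly $\kappa$.

## 7. Discussion

Error in the weights has two effects. It turns the estimated coordinate axes, at order $\omega_2$, and it lets in noise from the new observation, at order $\tau\omega_1$. Only the second matters if the reduction is wanted up to an orthogonal transformation.

For instance, let $W=\Delta^{-1}$ and $n=O(p)$, so that $\tau=O(\kappa)$. By Proposition 5.1\*, every weight estimator satisfying (S.1) then gives $\mathcal O^T\widehat R(X_N)-R(X_N)=O_p(\kappa)$, however slowly $\omega$ tends to zero. Verifying (S.1) for a particular regularized estimator is a separate problem, which we have not revisited.

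## Appendix: Proofs

We use two textbook facts about symmetric matrices [Horn and Johnson (2013), Chapter 4]. By the Courant–Fischer theorem, $\varphi_d(M)$ is at least the minimum of $x^TMx$ over the unit vectors of any $d$-dimensional subspace. By Weyl's inequality, $|\varphi_j(M)-\varphi_j(M')|\le\|M-M'\|$.

### A.1. Proof of Propositions 5.1 and 5.1\*

Let $U=\mathbb F(\mathbb F^T\mathbb F)^{-1/2}$ have rows $u_i^T$, so that $\sum u_i=0$ and $\sum u_iu_i^T=I_r$. Put

$$
A=h^{-1/2}W^{1/2}\Gamma,\qquad
z_i=h^{-1/2}W^{1/2}\varepsilon_i,\qquad
D=n^{-1/2}\sum_{i=1}^n z_iu_i^T,
$$

and define $z_N$ in the same way. Then $A^TA=G_h$ and $\operatorname{var}(z_i)=\rho/h$. Since $\widehat B\Phi_n^{1/2}=n^{-1/2}\sum X_iu_i^T$ and $V=n^{-1/2}U^T\Xi$,

$$
C=AV^T+D,\qquad h^{-1}\widehat K=C^T(I_p+S)C. \tag{A.1}
$$

The $z_i$ are independent with mean zero. Hence, for any nonstochastic $M$,

$$
\mathrm E(D^TMD)=\frac{\operatorname{tr}(M\rho)}{hn}\,I_r. \tag{A.2}
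$$

In particular $\mathrm E(D^TD)=\kappa^2\bar\rho I_r$, and likewise $\mathrm E\|\bar z\|^2=\kappa^2\bar\rho$. By Markov's inequality,

$$
\|D\|=O_p(\kappa),\qquad \|\bar z\|=O_p(\kappa),\qquad \|C\|=O_p(1).
$$

Thus (S.1) implies (S\*) with $\omega_1=\omega_2=\omega$. Since $\tau=O(1)$ in part (iii), it suffices to prove Proposition 5.1\*.

*Parts* (i) *and* (ii). By (A.1),

$$
h^{-1}\widehat K-K=VA^TD+D^TAV^T+D^TD+C^TSC. \tag{A.3}
$$

Taking expectations gives (i). Taking norms gives (ii), because $\kappa=O(1)$.

*Part* (iii). Let $\Lambda=h^{-1}\widehat V^T\widehat K\widehat V$ be the diagonal matrix of leading eigenvalues of $h^{-1}\widehat K$.

*Step 1: $\Lambda^{-1}$ is bounded.* For a unit vector $a\in\mathbb R^d$,

$$
\|CVa\|\ge\|P_ACVa\|\ge\|Aa\|-\|P_AD\| .
$$

Here $\|Aa\|^2\ge\varphi_d(G_h)$, and (A.2) gives $\mathrm E\|P_AD\|_F^2\le rd\tau^2/n\to0$. Also $\|C^TSC\|=o_p(1)$. The Courant–Fischer theorem on $\operatorname{span}(V)$ now gives $\varphi_d(\Lambda)\ge\varphi_d(G)-o_p(1)$. So $\Lambda$ is invertible with probability tending to one, and $\|\Lambda^{-1}\|=O_p(1)$. We work on this event.

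*Step 2: the identity.* Put $L=\Lambda^{-1}\widehat V^T(C+SC)^T$, so that $\|L\|=O_p(1)$. Definition (3.1) and the eigenvalue equation $h^{-1}\widehat V^T\widehat K=\Lambda\widehat V^T$ become

$$
\widehat R(X_N)=L(A\xi_N+z_N-\bar z),\qquad LC=\widehat V^T. \tag{A.4}
$$

The second identity says that $LAV^T=\widehat V^T-LD$. Both $V^T$ and $\widehat V^T$ have orthonormal rows. Hence, for every unit vector $a$,

$$
\bigl|\,\|a^TLA\|-1\,\bigr|=\bigl|\,\|a^TLAV^T\|-\|a^T\widehat V^T\|\,\bigr|\le\|LD\| .
$$

All singular values of the square matrix $LA$ therefore lie within $\|LD\|$ of one. Replacing them by ones in a singular value decomposition gives an orthogonal matrix $\mathcal O$, the usual polar factor, with

$$
\|LA-\mathcal O\|\le\|LD\|=O_p(\kappa). \tag{A.5}
$$

*Step 3: the new observation.* Let

$$
y=R(X_N)+\nu=\xi_N+G_h^{-1}A^Tz_N .
$$

Then $y=O_p(1)$, because $\mathrm E\|A^Tz_N\|^2\le\tau^2\operatorname{tr}(G_h)$. Since $A\xi_N+z_N=Ay+Q_Az_N$, (A.4) gives

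$$
\widehat R(X_N)-\mathcal Oy=(LA-\mathcal O)y-L\bar z+LQ_Az_N .
$$

The first two terms are $O_p(\kappa)$. For the third, $A^TQ_A=0$ implies

$$
LQ_A=\Lambda^{-1}\widehat V^T(D+SC)^TQ_A,
$$

which has norm $O_p(\kappa+\omega_1)$. As $z_N$ is independent of the training data,

$$
\mathrm E\bigl(\|LQ_Az_N\|^2\mid X_1,\dots,X_n\bigr)\le d\,\tau^2\|LQ_A\|^2 .
$$

By the conditional Markov inequality, the third term is $O_p(\tau\kappa+\tau\omega_1)$. Thus

$$
\widehat R(X_N)=\mathcal Oy+O_p(\kappa+\tau\omega_1),
$$

and multiplying by $\mathcal O^T$ proves (5.1).

*Step 4: orientation.* Let $H=\widehat V^TV$, so that $\|H\|\le1$. By (A.4) and (A.5),

$$
H=LCV=LA+LDV=\mathcal O+O_p(\kappa). \tag{A.6}
$$

Put $\delta=\kappa+\omega_2$. Part (ii) gives

$$
\Lambda H-HG_h=\widehat V^T(h^{-1}\widehat K-K)V=O_p(\delta).
$$

Part (ii) and Weyl's inequality also give $\Lambda=G_h+O_p(\delta)$. Hence $G_hH-HG_h=O_p(\delta)$. The $(j,k)$ element of this matrix is $\{(G_h)_{jj}-(G_h)_{kk}\}H_{jk}$.

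If the diagonal elements of $G$ are distinct, it follows that $H_{jk}=O_p(\delta)$ for $j\ne k$. Each row of $H$ has length $1+O_p(\kappa)$ by (A.6), and $H_{jj}\ge0$ by the sign convention. So $H$, and with it $\mathcal O$, equals $I_d+O_p(\delta)$. Then $\mathcal Oy=y+O_p(\delta)$, and (5.2) follows from Step 3. ∎

### A.2. Proof of Propositions 6.1 and 6.2

Here $\rho=I_p$, $\nu=0$ and $\tau=h^{-1/2}=O(1)$. Also $n^{-1/2}=O(\kappa)$, because $h=O(p)$.

Multiplying $\widehat W$ by a constant $c>0$ changes neither $\widehat V$ nor $\widehat R$. We may therefore apply Proposition 5.1\* to $c\widehat W$, for which

$$
S=c\,\Delta^{1/2}\widehat W\Delta^{1/2}-I_p .
$$

The oracle rate follows once (S\*) is verified with $\omega_1=O(\sqrt{p/n})$ and $\omega_2=n^{-1/2}$.

Since $\xi_i=\beta f_i$, normal linear model theory shows that $m\widehat\Delta$ is Wishart with scale $\Delta$ and $m$ degrees of freedom, independently of $\widehat B$. So $S$ is independent of $C$. For $k>4$, let $s_k=(k-2)/\chi^2_k-1$. The first two moments of $1/\chi_k^2$ are $1/(k-2)$ and $1/\{(k-2)(k-4)\}$, so

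$$
\mathrm E(s_k)=0,\qquad \mathrm E(s_k^2)=2/(k-4).
$$

*Proposition 6.1.* Take $c=(m-2)/m$. Then $S$ is diagonal, with diagonal elements distributed as $s_m$. Hence

$$
\mathrm E(\|SC\|_F^2\mid C)=2\|C\|_F^2/(m-4),
$$

and (S\*) holds with $\omega_1=\omega_2=n^{-1/2}$. ∎

*Proposition 6.2.* We use the following classical fact [Muirhead (1982), Theorem 3.2.12]. If $T$ is Wishart with scale $I_p$ and $m\ge p$ degrees of freedom, then $1/(u^TT^{-1}u)\sim\chi^2_{m-p+1}$ for each fixed unit vector $u$.

Take $k=m-p+1>4$ and $c=(k-2)/m$. Then $u^TSu\sim s_k$ for every unit vector $u$, and in particular $\mathrm E(S)=0$. Put $\sigma^2=2/(k-4)=O(n^{-1})$. For unit vectors $u$ and $v$,

$$
4u^TSv=(u+v)^TS(u+v)-(u-v)^TS(u-v).
$$

By Minkowski's inequality,

$$
\{\mathrm E(u^TSv)^2\}^{1/2}\le\sigma(\|u+v\|^2+\|u-v\|^2)/4=\sigma .
$$

Applying this bound to each element of $SC$ and of $C^TSC$ gives

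$$
\mathrm E(\|SC\|_F^2\mid C)\le p\sigma^2\|C\|_F^2,\qquad
\mathrm E(\|C^TSC\|_F^2\mid C)\le\sigma^2\|C\|_F^4 .
$$

So (S\*) holds with $\omega_1=\sqrt{p/n}$ and $\omega_2=n^{-1/2}$, which proves (iii).

Identity (A.3) now holds with $c\widehat K$ in place of $\widehat K$. Taking expectations gives $c\,h^{-1}\mathrm E(\widehat K)=K+\kappa^2I_r$, which is (i).

For (ii), the elements of $D$ are independent $N(0,1/(hn))$ variables. The elements of $A^TD$ therefore have variance $O(1/(hn))$, and those of $D^TD$ have variance at most $2p/(hn)^2=2\kappa^2/(hn)$. We have already shown that $C^TSC=O_p(n^{-1/2})$, and it has mean zero. Thus each term on the right of (A.3) differs from its mean by $O_p(n^{-1/2})$. Since $c$ is bounded away from zero, (ii) follows. ∎

## References

Bai, J. and Ng, S. (2013). Principal components estimation and identification of static factors. *J. Econometrics* **176** 18–29.

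Bai, J. and Ng, S. (2020). Simpler proofs for approximate factor models of large dimensions. arXiv:2008.00254.

Cook, R. D. (2007). Fisher lecture: Dimension reduction in regression. *Statist. Sci.* **22** 1–26.

Cook, R. D. and Forzani, L. (2008). Principal fitted components for dimension reduction in regression. *Statist. Sci.* **23** 485–501.

Cook, R. D., Forzani, L. and Rothman, A. J. (2012). Estimating sufficient reductions of the predictors in abundant high-dimensional regressions. *Ann. Statist.* **40** 353–384. arXiv:1205.6556.

Fan, J., Ke, Y. and Liao, Y. (2021). Augmented factor models with applications to validating market risk factors and forecasting bond risk premia. *J. Econometrics* **222** 269–294. arXiv:1603.07041.

Horn, R. A. and Johnson, C. R. (2013). *Matrix Analysis*, 2nd ed. Cambridge Univ. Press, Cambridge.

Johnson, O. (2008). Theoretical properties of Cook's PFC dimension reduction algorithm for linear regression. *Electron. J. Stat.* **2** 807–828. arXiv:0806.4120.

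Li, K.-C. (1991). Sliced inverse regression for dimension reduction (with discussion). *J. Amer. Statist. Assoc.* **86** 316–342.

Muirhead, R. J. (1982). *Aspects of Multivariate Statistical Theory*. Wiley, New York.

von Rosen, D. (1988). Moments for the inverted Wishart distribution. *Scand. J. Statist.* **15** 97–109.
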